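\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}_0}
\newcommand{\Cone}{\mathbb{C}}
\newcommand{\MSE}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\tstar}{\theta^*}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\ppoly}{\mathbf{P/poly}}

\title{\bf A short proof of the computational lower bound\\
for sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming $\np\not\subset\ppoly$, Zhang, Wainwright and Jordan showed that
ill-conditioned designs force every polynomial-time sparse estimator to have
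prediction risk far above the minimax rate. We give a short proof of their
theorem, with the same rate and the full range of parameters. We encode exact
cover so that each bit of an instance is one response coordinate, and a cover
can be read from the support of an estimate. The reduction then becomes a table
lookup, and its statistical analysis needs only one total variation bound and
a pigeonhole count.
\end{abstract}

\section{Introduction}

In many high-dimensional problems, the estimators known to be statistically
optimal are not known to be computable in polynomial time. Evidence that such a
gap is real usually rests on an average-case conjecture. Sparse linear
regression is an exception: Zhang, Wainwright and Jordan~\cite{ZWJ14} derived a
gap from the worst-case assumption $\np\not\subset\ppoly$. The purpose of this
paper is to give a much shorter proof of their result.

The data consist of a deterministic design $X\in\R^{n\times d}$ and a response
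\[
 y=X\tstar+w,\qquad w\sim N(0,\sigma^2I_n).
\]
The unknown $\tstar$ lies in the set $\Ball(k)$ of vectors with at most $k$
nonzero entries. An estimator $\that$ is judged by its worst-case prediction
risk
\[
 \MSE(\that;X):=\sup_{\tstar\in\Ball(k)}\frac1n\,\E\|X(\that-\tstar)\|_2^2 .
\]
Least squares over $\Ball(k)$ has risk $O(\sigma^2k\log d/n)$ on every
design~\cite{BTW07,RWY11}, but computing it is NP-hard~\cite{Nat95}. The
comparable guarantees for the Lasso deteriorate as a restricted eigenvalue of
$X$ tends to zero~\cite{BRT09}. The theorem of~\cite{ZWJ14} says that some
deterioration is unavoidable. There are designs with restricted singular value
$\gamma$ on which every polynomial-time estimator with $k$-sparse output has
\[
 \MSE(\that;X)\gtrsim\frac1{\gamma^2}\,\frac{\sigma^2k^{1-\delta}\log d}{n},
\]
where $\delta>0$ is any fixed constant.

Later work has pursued other forms of hardness. Foster, Karloff and
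Thaler~\cite{FKT15} allow more than $k$ nonzero entries in the output, but do
not relate the error to conditioning. Gupte, Vafa and
Vaikuntanathan~\cite{GVV24} connect improvements on the Lasso to lattice
problems. Buhai, Ding and Tiegel~\cite{BDT24} treat dense estimators under a
hypothesis on sparse PCA. Lin, Mirrokni and Woodruff~\cite{LMW26} bound the
necessary output sparsity in terms of a restricted condition number, under a
small-set expansion hypothesis. These results differ from that of~\cite{ZWJ14}
in assumption or conclusion, and the original proof is the only earlier one we
know. Our argument keeps its overall plan and removes the need for most of its
technical lemmas.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} states the
theorem and compares the two proofs, and Section~\ref{sec:proof} gives the new
one. Appendix~\ref{app:rounding} deals with a second reading of the statement
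in~\cite{ZWJ14}, and Appendix~\ref{app:gauss} records a standard fact about
Gaussian matrices.

\section{Background and problem set-up}\label{sec:background}

We write $[m]=\{1,\dots,m\}$, and let $\mathcal A(k)$ be the class of
estimators whose output always lies in $\Ball(k)$. A design is
\emph{normalized} if
\[
 \|X\theta\|_2^2\le n\|\theta\|_2^2\qquad\text{for all }\theta\in\Ball(2k).
\]
Let $\Cone$ be the set of $\theta\in\R^d$ such that
$\|\theta_{S^c}\|_1\le3\|\theta_S\|_1$ for some $S\subset[d]$ of size $k$. The
\emph{restricted singular value} of $X$ is
\[
 \kappa(X):=\min_{\theta\in\Cone,\ \|\theta\|_2=1}\frac{\|X\theta\|_2}{\sqrt n}.
\]

Both $\kappa(X)$ and $\kappa(X)^2$ go by the name of restricted eigenvalue (RE)
constant, and both conventions occur in~\cite{ZWJ14}. The definition printed
there uses $\kappa(X)^2$. The proof uses $\kappa(X)$: its Appendix~A.2 checks
the RE condition with parameter $\gamma$ by showing
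$\|X\theta\|_2^2\ge\gamma^2n\|\theta\|_2^2$. The bound established there is thus
proportional to $\kappa(X)^{-2}$, which is also how the authors restate it
in~\cite[Section~1.2]{ZWJ15}. We prove the statement under both conventions:
Theorem~\ref{thm:main} uses $\kappa(X)$, and Proposition~\ref{prop:rounding}
uses $\kappa(X)^2$.

\section{Main result and its consequences}\label{sec:main}

We use the computational model of~\cite{ZWJ14}. Let
$\lfloor x\rfloor_\tau:=2^{-\tau}\lfloor2^\tau x\rfloor$, applied entrywise to
vectors and matrices.

\begin{definition}[Efficient estimators]\label{def:eff}
Let $b$ be a positive integer and let $G,H$ be polynomials. An estimator is
\emph{$(b,G,H)$-efficient} if it is computed by a $b$-bit program, possibly
randomized, of the following kind. On problems of scale $(n,d,k)$, the program
reads $(\lfloor X\rfloor_\tau,\lfloor y\rfloor_\tau)$ in binary, for some
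integer $\tau\le G(n,d,k)$. It writes out its estimate within $H(L)$ steps,
where $L$ is the input length.
\end{definition}

The class $\ppoly$ consists of the languages decided by Boolean circuits of
polynomial size. We use the standard fact that a program can be simulated by a
circuit of size polynomial in its length, input length and running
time~\cite[Chapter~6]{AB09}. Throughout, $c_0$ is a universal constant, fixed
in Appendix~\ref{app:gauss}.

\begin{theorem}\label{thm:main}
Assume $\np\not\subset\ppoly$. Fix $\sigma>0$, $\delta\in(0,1)$, a positive
integer $b$, and positive polynomials $F,G,H$. Then there are infinitely many
$k$ with the following property. Whenever
\[
 4k\le d\le F(k),\qquad c_0k\log d\le n\le F(k),\qquad
 2^{-G(n,d,k)}\le\gamma\le\sqrt3/10,
\]
there is a design $X\in\R^{n\times d}$ such that:
\begin{enumerate}
\item[(a)] $X$ is normalized and $\kappa(X)=\gamma$;
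\item[(b)] every $(b,G,H)$-efficient estimator $\that\in\mathcal A(k)$ satisfies
\[
 \MSE(\that;X)\ge\frac1{\gamma^2}\,\frac{\sigma^2k^{1-\delta}\log d}{n}.
\]
\end{enumerate}
\end{theorem}

The range of $\gamma$ contains the range $[2^{-G},1/(24\sqrt2))$
of~\cite{ZWJ14}, and part~(a) holds exactly rather than to within $2^{-G}$. The
proof uses a single prior for all estimators, supported on vectors with
$\|\tstar\|_\infty\le\sigma/(\gamma\sqrt n)$. It is unchanged if $b$ and
$\log\sigma$ grow polynomially in $k$, so the estimator may carry advice
about~$X$.

If the RE constant is instead read as $\kappa(X)^2$, then the statement
of~\cite{ZWJ14} follows from the next result, with $\epsilon=2^{-G(n,d,k)}$.

\begin{proposition}\label{prop:rounding}
Let $k\ge1$, $d\ge4k$, $n\ge c_0k\log d$, $0<\gamma<1/(24\sqrt2)$ and
$\epsilon>0$. There is a normalized $X\in\R^{n\times d}$ with
$|\kappa(X)^2-\gamma|\le\epsilon$ such that $\MSE(\that;X)=\infty$ for every
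$(b,G,H)$-efficient estimator.
\end{proposition}

The proof is in Appendix~\ref{app:rounding}. It uses only that $X$ is rounded
while $\tstar$ is unbounded, so all of the computational content is in
Theorem~\ref{thm:main}. In fact, without rounding, the exponent of $\kappa(X)$
in the theorem cannot be improved. When $d=4k$ we have $\Cone=\R^d$, so ordinary
least squares has mean squared $\ell_2$-error at most
$4k\sigma^2/(n\kappa(X)^2)$. Projecting onto $\Ball(k)$ at most doubles the
distance to $\tstar$. On a normalized design, this gives a sparse estimator
with risk at most $16k\sigma^2/(n\kappa(X)^2)$.

Several ideas in our proof are taken from~\cite{ZWJ14}. These are the use of
one matrix for all exact cover instances of a given size, the extraction of a
hard distribution by removing solved instances, the block-diagonal design with
weak Gaussian rows tuned by continuity, and the deletion of one block's signal
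from those rows. The link between exact cover and sparse approximation is due
to Natarajan~\cite{Nat95}. The removal argument is an elementary relative of
Impagliazzo's hard-core lemma~\cite{Imp95}. Using sparsity to force one nonzero
entry in each group of variables is also a known device~\cite{HIM18,GVV24}.

The simplification comes from three changes.
\begin{itemize}
\item Only one event is transferred between real and simulated data: that the
support of a block gives an exact cover. Sparsity and prediction error are
analyzed on the real data alone. The original proof transfers these two
separately, by truncating likelihood ratios and selecting a set of good indices
(Lemmas~6 and~7 of~\cite{ZWJ14}). Here one use of Pinsker's inequality is
enough.
\item Our encoding has two variables per triple instead of four, and each
instance bit affects one response coordinate. The simulated input can therefore
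be stored as a table. This removes the quantization of the design, signal and
noise, along with its perturbation analysis (in Lemmas~4 and~5
of~\cite{ZWJ14}).
\item The estimator's random bits are fixed together with the noise. Only
deterministic circuits arise, so no amplification step (Lemma~2
of~\cite{ZWJ14}) is needed.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first encode exact cover as a sparse linear system, and find a set of
instances on which small circuits rarely succeed. We then place many copies of
the system in one design. An efficient estimator solves few of the copies, yet
it must be sparse on many of them. Each copy that is sparse and unsolved
contributes to the prediction error.

\subsection{An NP-hard problem}

Let $m\ge6$ be a multiple of three, and number the $p:=\binom m3$ three-element
subsets of $[m]$. An \emph{instance} is a vector $r\in\{1,2\}^p$, in which
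triple $j$ is \emph{allowed} if $r_j=1$ and \emph{forbidden} if $r_j=2$. A set
$J\subset[p]$ \emph{solves} $r$ if its triples are allowed and partition $[m]$.
Deciding whether an instance is solvable is the NP-complete problem of exact
cover by 3-sets~\cite{GJ79}.

Let $A\in\{0,1\}^{m\times p}$ be the incidence matrix of all the triples, and set
\[
 M:=\begin{bmatrix}A&0\\ I_p&I_p\end{bmatrix}.
\]
For $v=(x,z)\in\R^p\times\R^p$ we have $Mv=(Ax,\,x+z)$. We write $J(v)$ for the
support of $x$.

\begin{lemma}\label{lem:gadget}
Let $r$ be an instance.
\begin{enumerate}
\item[(i)] If $r$ is solvable, there is a $p$-sparse vector
$u(r)\in\{0,1,2\}^{2p}$ with $Mu(r)=(\one,r)$.
\item[(ii)] If $v$ is $p$-sparse and $\|Mv-(\one,r)\|_\infty<1/3$, then $J(v)$
solves $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix a solution $J$ and take $u(r)=(\one_J,\,r-\one_J)$.

For (ii), each of the $p$ sums $x_j+z_j$ exceeds $r_j-1/3>0$. Since $v$ is
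$p$-sparse, each pair $(x_j,z_j)$ has exactly one nonzero entry. Hence
$x_j>r_j-1/3$ for all $j\in J(v)$. Every entry of $Ax$ lies in $(2/3,4/3)$. But
the entry for an element of $[m]$ would be $0$ if no triple of $J(v)$ contained
it, above $4/3$ if two did, and above $5/3$ if a forbidden one did.
\end{proof}

\subsection{Probabilistic hardness}

We say that a circuit solves $r$ if, on input $r$, it outputs a set that solves
$r$.

\begin{lemma}\label{lem:hard}
Assume $\np\not\subset\ppoly$, and fix $a>0$. For infinitely many $m$, there is
a nonempty set $W$ of solvable instances such that every circuit of size at
most $p^a$ solves at most a fraction $p^{-2}$ of $W$.
\end{lemma}

\begin{proof}
Suppose that for all large $m$ no such set exists. Start from all solvable
instances. While any remain, choose a circuit of size at most $p^a$ that solves
more than a fraction $p^{-2}$ of them, and remove those it solves. Since
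$2^p(1-p^{-2})^{p^3}\le(2/e)^p<1$, this stops within $p^3$ rounds. Running all
the chosen circuits and checking their outputs decides exact cover with a
circuit of polynomial size. This gives $\np\subset\ppoly$, a contradiction.
\end{proof}

\subsection{Proof of part (a)}

Put $\ell:=\lceil11/\delta\rceil$. Let $a$ be a constant depending only on
$(\sigma,\delta,b,F,G,H)$, to be specified in the proof of
Lemma~\ref{lem:block}. Take $m$ and $W$ from Lemma~\ref{lem:hard}, with $m$ so
large that
\begin{equation}\label{eq:large}
 p\ge25\qquad\text{and}\qquad p\ge18\log F(p^\ell).
\end{equation}
Set $k:=p^\ell$ and $t:=k/p$, and let $d,n,\gamma$ be as in the theorem.

Split the first $2k$ coordinates of $\theta\in\R^d$ into blocks
$\theta_1,\dots,\theta_t\in\R^{2p}$. Define $B\in\R^{2k\times d}$ by
\[
 B\theta:=\frac1p\,(M\theta_1,\dots,M\theta_t,0),
\]
where zeros pad the $t(m+p)\le2k$ entries to length $2k$. The last column of
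$B$ is zero. Since $M$ has $5p$ nonzero entries, all equal to one, we have
$\|B\|_{\rm op}\le\sqrt{5p}/p\le1/2$. Part~(a) therefore follows from the next
lemma.

\begin{lemma}\label{lem:design}
Let $d\ge4k$, $n\ge c_0k\log d$ and $0<\gamma\le\sqrt3/10$. Suppose that
$B\in\R^{2k\times d}$ has a zero column and $\|B\|_{\rm op}\le1/2$. Then there
is $D\in\R^{(n-2k)\times d}$ such that
\[
 X:=\sqrt n\begin{bmatrix}B\\ D\end{bmatrix}
\]
is normalized, $\kappa(X)=\gamma$, and $\|D\theta\|_2\le5\gamma\|\theta\|_2$
for all $\theta\in\Ball(2k)$.
\end{lemma}

\begin{proof}
A rescaled Gaussian matrix (see Appendix~\ref{app:gauss}) provides
$R\in\R^{(n-2k)\times d}$ with
\begin{equation}\label{eq:R}
 \|R\theta\|_2\ge\|\theta\|_2\ \text{ on }\Cone,\qquad
 \|R\theta\|_2\le5\|\theta\|_2\ \text{ on }\Ball(2k).
\end{equation}
Take $D=\lambda R$. Then $\kappa(X)$ is a Lipschitz function of $\lambda$. It
vanishes at $\lambda=0$ because of the zero column, and it is at least $\gamma$
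at $\lambda=\gamma$. Hence it equals $\gamma$ for some $\lambda\in(0,\gamma]$.
The bound on $D$ follows from~\eqref{eq:R}, and $X$ is normalized because
$1/4+25\gamma^2\le1$.
\end{proof}

\subsection{Proof of part (b)}

Draw $r^1,\dots,r^t$ independently and uniformly from $W$, and set
\[
 \tstar:=\rho\,\big(u(r^1),\dots,u(r^t),0\big)\in\Ball(k),
 \qquad\text{where }\rho:=\frac{\sigma}{p^3\gamma\sqrt n}.
\]
Fix a $(b,G,H)$-efficient $\that\in\mathcal A(k)$ and run it on $y=X\tstar+w$.
Probabilities and expectations now refer to the instances, the noise and the
estimator's random bits. Call block $i$ \emph{solved} if $J(\that_i)$ solves
$r^i$.

\begin{lemma}\label{lem:block}
Each block is solved with probability at most $3/p^2$.
\end{lemma}

\begin{proof}
Fix $i$. Let $\theta^-$ be $\tstar$ with block $i$ replaced by zero, and put
\[
 y':=\sqrt n\begin{bmatrix}B\tstar\\ D\theta^-\end{bmatrix}+w.
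\]
Given the instances, $y$ and $y'$ are Gaussian with covariance $\sigma^2I_n$.
The distance between their means is
\[
 \Delta=\sqrt n\,\|D(\tstar-\theta^-)\|_2
 \le\sqrt n\cdot5\gamma\cdot2\rho\sqrt p=10\sigma p^{-5/2}.
\]
By Pinsker's inequality, their total variation distance is at most
$\Delta/(2\sigma)\le p^{-2}$. By Markov's inequality,
$\|w\|_2^2>p^2n\sigma^2$ with probability at most $p^{-2}$.

Now condition on the other instances, on the random bits, and on any value of
$w$ with $\|w\|_2\le\sigma p\sqrt n$. It suffices to show that the estimator,
run on $y'$, solves block $i$ with conditional probability at most $p^{-2}$.

The instance $r^i$ is still uniform on $W$. Since
$M\tstar_i=\rho(\one,r^i)$, all but $p$ coordinates of $y'$ are now constant,
and each of those $p$ depends on a single bit of $r^i$. So every coordinate of
$\lfloor y'\rfloor_\tau$ is one of at most two fixed strings. Wire these strings
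and $\lfloor X\rfloor_\tau$ into a circuit. On input $r^i$, the circuit selects
the appropriate strings, runs the estimator, and outputs $J(\that_i)$.

It remains to bound the size of this circuit. By normalization, the entries of
$X$ are at most $\sqrt n$ in absolute value. Those of $y'$ are therefore at most
\[
 \sqrt n\,\|\tstar\|_1+\|w\|_2\le2\sigma k/\gamma+\sigma p\sqrt n.
\]
Moreover, $n,d\le F(k)$, and both $\tau$ and $\log_2(1/\gamma)$ are at most
$G(n,d,k)$. Hence the estimator's input length, its running time and the size
of the circuit are bounded by a polynomial in $k$ that depends only on
$(\sigma,b,F,G,H)$. As $k=p^\ell$, this polynomial is at most $p^a$ for a
constant $a$ that does not depend on $m$. This is our choice of $a$, and
Lemma~\ref{lem:hard} gives the required bound $p^{-2}$.
\end{proof}

We return to the real data $y$. Since $\that$ has at most $k=tp$ nonzero
entries, at most $tp/(p+1)$ of its blocks have more than $p$ of them. Thus at
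least $t/(p+1)$ blocks are $p$-sparse. By Lemma~\ref{lem:block}, the number $Z$
of blocks that are $p$-sparse and unsolved satisfies
\[
 \E Z\ge\frac t{p+1}-\frac{3t}{p^2}\ge\frac t{2p}.
\]
For each such block, Lemma~\ref{lem:gadget}(ii) with $v=\that_i/\rho$ gives
$\|M(\that_i-\tstar_i)\|_2\ge\rho/3$. The worst-case risk is at least the
average risk, so
\[
 \MSE(\that;X)\ \ge\ \E\|B(\that-\tstar)\|_2^2
 \ \ge\ \frac{\rho^2}{9p^2}\cdot\frac t{2p}
 \ =\ \frac{1}{18p^{10}}\cdot\frac{\sigma^2k}{\gamma^2n}.
\]
Finally, \eqref{eq:large} gives $18p^{10}\log d\le p^{11}\le k^\delta$, which
proves part~(b). \qed

\section{Conclusion}

We have derived the lower bound of Zhang, Wainwright and Jordan from two facts
about a block-diagonal design: an efficient estimator rarely finds an exact
cover in any given block, and a $k$-sparse estimator must be sparse on many
blocks. Efficiency is used only for the first fact, and sparsity of the output
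only for the second. Like the original argument, ours gives no computational
lower bound for dense estimators.

\appendix

\section{Proof of Proposition~\ref{prop:rounding}}\label{app:rounding}

Since $\gamma<1/(24\sqrt2)<3/100$, we may apply Lemma~\ref{lem:design} with
$B=0$ and with $\sqrt\gamma$ in place of $\gamma$. This gives a normalized $X_0$
with $\kappa(X_0)^2=\gamma$. For $s\in(0,1]$, the design $sX_0$ is normalized
and $\kappa(sX_0)^2=s^2\gamma$.

Fix a program, a precision $\tau$ and a rounded matrix $Q$. We claim that the
program has finite worst-case risk on at most one design $sX_0$ with
$\lfloor sX_0\rfloor_\tau=Q$. Suppose that $s\ne s'$ both qualify, and let
$T>0$. The vector $(T/s)e_1$ with design $sX_0$ and the vector $(T/s')e_1$ with
design $s'X_0$ produce the same response $TX_0e_1+w$. With the same random bits,
they produce the same output $\that$, and
\[
 T\,\big|\tfrac1s-\tfrac1{s'}\big|\,\|X_0e_1\|_2
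 \le\E\big\|X_0\big(\that-\tfrac Tse_1\big)\big\|_2
   +\E\big\|X_0\big(\that-\tfrac T{s'}e_1\big)\big\|_2 .
\]
The right side is bounded in $T$, because both risks are finite. The left side
is unbounded, because $\kappa(X_0)>0$. This proves the claim.

There are countably many choices of the program, $\tau$ and $Q$. So for all but
countably many $s$, every program has infinite worst-case risk on $sX_0$. Choose
such an $s$ with $(1-s^2)\gamma\le\epsilon$. \qed

\section{Singular values of random matrices}\label{app:gauss}

We construct the matrix in~\eqref{eq:R}. Let $\Gamma\in\R^{N\times d}$ have
independent $N(0,1)$ entries. We use two published bounds.
\begin{itemize}
\item By~\cite[Theorem~1]{RWY10}, there are universal $c,c'>0$ such that, with
probability at least $1-c'e^{-cN}$,
\[
 \frac{\|\Gamma\theta\|_2}{\sqrt N}\ge\frac14\|\theta\|_2
 -9\sqrt{\frac{\log d}N}\,\|\theta\|_1\qquad\text{for all }\theta\in\R^d.
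\]
\item By~\cite[Theorem~II.13]{DS01}, for any $\eta>0$, a fixed $N\times2k$
submatrix of $\Gamma$ has operator norm above $\sqrt N+\sqrt{2k}+\eta$ with
probability at most $e^{-\eta^2/2}$.
\end{itemize}
Take $N=n-2k\ge(c_0-2)k\log d$, with $c_0$ a sufficiently large universal
constant. On $\Cone$ we have $\|\theta\|_1\le4\sqrt k\,\|\theta\|_2$, so the
first bound gives $\|\Gamma\theta\|_2\ge0.22\sqrt N\|\theta\|_2$ there. The
second, with $\eta=\sqrt N/20$ and a union bound over submatrices, gives
$\|\Gamma\theta\|_2\le1.1\sqrt N\|\theta\|_2$ on $\Ball(2k)$. The total failure
probability is at most $c'e^{-cN}+d^{2k}e^{-N/800}<1$. Hence some realization
of $R=\Gamma/(0.22\sqrt N)$ satisfies~\eqref{eq:R}.

\end{document}
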